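\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Square-Root Law for Estimating Causal Moderation Effects with Many Confounded Moderators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An experimenter typically faces many variables that might causally moderate a treatment effect. These variables may affect one another, interact, and share unobserved causes. This study determines how large an experiment must be to estimate the moderation effects of all $p$ of them. The causal graph is unknown, and confounding and interactions may take any form, provided that each moderator takes each of its values with probability at least $\eta$ given its observed and unobserved causes. For $\eta\le 1/4$, the minimax number of units needed to estimate every effect with error $\eps$ is, up to universal constants,
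\[
\eps^{-2}\min\big\{p,\ \sqrt{p/\eta}\,\log^{3/2}(1/\eps)\big\}.
\]
Far fewer units than moderators can therefore suffice. The optimal design randomizes roughly $\sqrt p$ moderators per unit and extrapolates to the case in which none is randomized. The matching lower bound covers all adaptive designs, even with unlimited observational data. The study also gives the exact rate for joint moderation of any fixed order, and for finding the best single intervention in a causal bandit with an unknown, confounded graph.
\end{abstract}

\section{Introduction}

Once an experiment has shown that a treatment works, attention turns to the conditions that make it work. The data will usually show that the effect differs across the levels of many background variables. Which of these variables would change the effect if they were themselves changed?

Bansak (2021) formalizes this question through the average treatment moderation effect (ATME). He shows how to estimate it for a non-randomized moderator when all confounders of that moderator are observed. He also notes that this condition cannot be tested, and that a factorial experiment which randomizes the moderator is preferable when it is feasible.

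With $p$ candidate moderators, however, neither standard experimental design is satisfactory. Randomizing one moderator per unit targets the right effects, but requires a sample proportional to $p$. Randomizing all moderators at once lets every unit inform every effect, which is the efficiency argument of Fisher (1935). But it measures each effect in an artificial population whose other characteristics have been assigned by coin flips. Since moderators interact and influence each other, the result may not even have the sign of the ATME.

This study shows that the true cost lies between the two, at $\sqrt p$. The reason is that a system of $p$ noisy variables fluctuates naturally in about $\sqrt p$ of its coordinates. Manipulating fewer variables than that, chosen at random, is masked by this variation, whatever the causal structure may be. Manipulating many more is not, and there are systems in which it destroys the information being sought. The main result, Theorem \ref{thm:main}, turns this observation into upper and lower bounds that agree up to constants in the number of moderators, the degree of common support and the accuracy. The argument uses nothing specific to moderation, so it also settles the cost of estimating the ordinary total effects of many variables.

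\section{Defining Causal Moderation with Many Moderators}

\subsection{Set-up and Notation}

Units are drawn independently from a population and do not interfere with one another. Each has binary pre-treatment moderators $S=(S_1,\dots,S_p)$, a binary treatment $T$ assigned by the researcher, and an outcome $Y=y(T,S,U)\in[0,1]$. The variable $U$ is unobserved and has an arbitrary distribution on an arbitrary space. The unit's treatment effect at moderator values $s$ is
\[
\tau(s,U)=y(1,s,U)-y(0,s,U)\in[-1,1].
\]

\begin{assumption}[Acyclic Moderators]\label{a:acyclic}
In some ordering, unknown to the researcher,
\[
S_j=\one\{V_j\le \pi_j(U,S_1,\dots,S_{j-1})\},\qquad j=1,\dots,p,
\]
where $V_1,\dots,V_p$ are independent uniform variables that are independent of $U$. Setting a moderator replaces its equation by a constant and leaves all other equations unchanged.
\end{assumption}

This describes any acyclic structural model, with any pattern of hidden confounding. The substantive restriction is that each moderator retains some variation of its own.

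\begin{assumption}[Latent Common Support]\label{a:support}
For some $\eta\in(0,1/2)$ and all $j$, $\eta\le\pi_j\le1-\eta$.
\end{assumption}

This is a strict form of the common support condition in Bansak (2021), with the difference that the confounders need not be observed. The functions $\pi_j$ and $y$ are unknown and otherwise unrestricted. It will be convenient to write
\[
\chi^2=\frac{1}{4\eta(1-\eta)}-1=\frac{(1-2\eta)^2}{4\eta(1-\eta)}.
\]
Then $\chi^2\le 1/(4\eta)$, and $\chi^2\ge1/(16\eta)$ when $\eta\le1/4$.

For a set $A$ of moderators and $a\in\{0,1\}^A$, let $\psi_A(a)$ be the mean of $\tau(S,U)$ when $S_A$ is set to $a$ and all other moderators follow their own equations. Let $|a|$ be the number of ones in $a$.

\begin{definition}
The moderation effect of $A$ is $\delta_A=\sum_{a}(-1)^{|A|-|a|}\psi_A(a)$.
\end{definition}

For a single moderator, $\delta_j=\psi_j(1)-\psi_j(0)$ is the ATME. For a pair, $\delta_A$ measures how one moderator changes the ATME of the other. If $y(0,s,U)\equiv0$, then $\delta_j$ is simply the total effect of $S_j$ on the outcome $y(1,S,U)$.

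\subsection{Many Sources of Heterogeneity vs.\ Few Causal Moderators}

Any number of variables can display strong treatment effect heterogeneity. Let $U$ be a fair bit, $\pi_j=1/4+U/2$ and $y(t,s,U)=tU$. For each of the $p$ variables, the two subgroup effects differ by $1/2$, although every ATME is zero. Causal moderation, in contrast, is necessarily scarce. All proofs are in Appendix A.

\begin{proposition}\label{p:few}
Under Assumptions \ref{a:acyclic} and \ref{a:support},
\[
\sum_{A\subseteq\{1,\dots,p\}}\{\eta(1-\eta)\}^{|A|}\,\delta_A^2\le E[\tau(S,U)^2]\le1 .
\]
In particular, at most $1/\{\eta(1-\eta)\eps^2\}$ moderators have $|\delta_j|\ge\eps$, however large $p$ is.
\end{proposition}

This is a causal counterpart of the ``piranha'' inequalities of Tosh et al.\ (2025). Those bound correlations and regression coefficients in terms of the dependence among the predictors, whereas here the dependence does not enter. The practical problem is thus to find a few causal moderators among many candidates.

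\subsection{Many-Factor Experiments in Other Contexts}

Causal interaction is defined by VanderWeele (2009) and studied in factorial designs by Egami and Imai (2019). De la Cuesta et al.\ (2022) show that factorial effects can depend heavily on the distribution of the other factors, and adjust to a given target distribution. That remedy is unavailable here, since the natural distribution of the moderators depends on each unit's unobserved $U$.

The closest designs are the probabilistic factorial experiments of Shyamal et al.\ (2025), which apply each factor independently at a chosen dosage. Under interactions of bounded order, they find a dosage of $1/2$ to be nearly optimal. Kram\'ar et al.\ (2024) intervene on random subsets of the components of a neural network, relying on approximate additivity.

For general causal graphs, logarithmically many experimental \emph{regimes} suffice for discovery without hidden confounders (Eberhardt et al., 2005), but this does not bound the number of units. Acharya et al.\ (2018) do bound it, for graphs with bounded in-degree and bounded confounded components. In causal bandits, Lattimore et al.\ (2016) use a known graph. Lu et al.\ (2021) allow unknown tree-like graphs without hidden confounders, and show that without their identifiability conditions single-variable interventions do no better than an ordinary bandit with one arm per intervention. I know of no earlier guarantee sublinear in $p$ that leaves the graph, the confounding structure and the interactions unrestricted.

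Several tools are borrowed. Polynomial extrapolation in a treatment probability is used by Cortez et al.\ (2022) for interference of low polynomial degree, and Chebyshev designs for extrapolation go back to Hoel and Levine (1964). Complex-analytic arguments for undoing product noise appear in Moitra and Saks (2013) and Polyanskiy et al.\ (2017).

\section{The Square-Root Law and the Dose Extrapolation Framework}

\subsection{The Minimax Sample Size}

A \emph{procedure} of size $N$ handles $N$ units in sequence. For each unit it chooses the treatment, which moderators to set, and their values. These choices may depend on all earlier data, on independent randomization, and on the value that each moderator is about to take naturally. The procedure observes those natural values, the realized moderators and the outcome. It also knows $\eta$ and has unlimited observational data: it is given the law of $(S,Y)$ under each treatment when no moderator is set.

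\begin{definition}
$N_q(\eps)$ is the smallest size of a procedure whose estimates satisfy $E[(\hat\delta_A-\delta_A)^2]\le\eps^2$ for every set $A$ of $q$ moderators and every model obeying Assumptions \ref{a:acyclic} and \ref{a:support}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $1\le q\le p$, $0<\eta\le1/4$ and $0<\eps\le4^{-q}/400$, and put
\[
M=\min\big\{p,\ \sqrt{p/\eta}\,\log^{3/2}(1/\eps)\big\}.
\]
There are positive constants $c_q$ and $C_q$, depending only on $q$, such that
\[
c_q\,\frac{M^q}{\eps^2}\le N_q(\eps)\le C_q\,\frac{M^q}{\eps^2}.
\]
The upper bound is attained by a non-adaptive design that uses neither observational data nor natural values.
\end{theorem}

For fixed $\eta$ and $\eps$, all $p$ ATMEs thus cost order $\sqrt p$ units, and all $\binom p2$ pairwise moderation effects cost order $p$ units.

\subsection{Estimation}

Call $\theta$ the \emph{dose} if each moderator is selected independently with probability $\theta$ and every selected moderator is set by a fair coin. The effect of $A$ at dose $\theta$ is a polynomial in $\theta$, and the estimand is its value at zero. Its degree can be as large as $p-q$. The key fact is that it is bounded in the complex plane by a constant times $\exp(p\chi^2|\theta|^2/2)$. On the scale $\theta\approx1/(\chi\sqrt p)$ it therefore behaves like a polynomial of low degree.

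Choose a number of doses $d\ge1$ and a maximal dose $h\in(0,1]$. For $r=1,\dots,d$, define
\[
\phi_r=\frac{(2r-1)\pi}{4d},\qquad \theta_r=h\sin^2\phi_r,\qquad \lambda_r=\frac{(-1)^{r-1}\cot\phi_r}{d},\qquad \rho_r=\frac{|\lambda_r|\,\theta_r^{-q/2}}{\Lambda},
\]
where $\Lambda=\sum_r|\lambda_r|\theta_r^{-q/2}$. The dose extrapolation design has three steps.
\begin{enumerate}
\item For unit $i$, draw an index $r_i$ with probabilities $\rho_1,\dots,\rho_d$, and apply dose $\theta_{r_i}$. Let $B_i$ be the set of selected moderators.
\item Assign $T_i$ by a fair coin and record $W_i=(2T_i-1)(2Y_i-1)$.
\item For each $A$ of size $q$, compute
\[
\hat\psi_A(a)=\frac1N\sum_{i=1}^N\frac{\lambda_{r_i}}{\rho_{r_i}}\Big(\frac{2}{\theta_{r_i}}\Big)^{q}\,\one\{A\subseteq B_i,\ S_{iA}=a\}\,W_i
\]
and $\hat\delta_A=\sum_a(-1)^{q-|a|}\hat\psi_A(a)$.
\end{enumerate}

\begin{proposition}\label{p:upper}
Under Assumptions \ref{a:acyclic} and \ref{a:support},
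\[
|E\hat\delta_A-\delta_A|\le2^{q+1}4^{-d}\exp(2p\chi^2h^2),\qquad
\operatorname{Var}(\hat\delta_A)\le\frac7N\Big(\frac{16d^2}{h}\Big)^q .
\]
The same bounds hold for $\hat\psi_A(a)$. If $4p\chi^2h^2\le d$, the bias is at most $2^{q+1-d}$.
\end{proposition}

The choice in Theorem \ref{thm:main} is $d$ of order $\log(1/\eps)$ and $h=\sqrt{\eta d/p}$. Up to logarithmic factors, each unit then has $\sqrt{\eta p}$ of its moderators randomized. When $\eta p\le d^3$, one simply randomizes $q$ moderators per unit.

\subsection{Alternative Designs}

No other design improves on this rate, even in its logarithmic factor.

\begin{proposition}\label{p:lower}
Let $0<\eta<1/2$ and $0<\eps\le(1-2\eta)^{2q}/400$. Then
\[
N_q(\eps)\ge\frac1{256\,\eps^2}\max\Big\{1,\ \frac{\min\{p,\ \chi\sqrt p\,\log^{3/2}(1/\eps)\}}{12q^3}\Big\}^{q}.
\]
A procedure that sets at most $k\ge q$ moderators per unit also needs at least $\binom pq\big/\big\{256\,\eps^2\binom kq\big\}$ units.
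\end{proposition}

The proof uses models in which the moderators do not affect each other, so knowing the graph would not help. Each unit has a hidden disposition for every moderator, and its response to treatment depends on the mismatches between its moderators and its dispositions. One set of $q$ moderators has a moderation effect, but the effect fades as more of the others are manipulated. The same bound applies to merely testing whether any such set exists.

\section{Implementing the Dose Extrapolation Framework}

\subsection{Unknown Common Support}

The researcher will seldom know $\eta$. Running the design at several maximal doses removes the need for it, at a logarithmic cost. The following statement also controls all ATMEs simultaneously.

\begin{proposition}\label{p:adapt}
Let $p\ge2$ and $\eps,\alpha\in(0,1/2]$. There is a non-adaptive procedure, depending only on $(N,p,\eps,\alpha)$, with the following property. If Assumptions \ref{a:acyclic} and \ref{a:support} hold for some $\eta\le1/4$ and $N\ge CM\eps^{-2}\log(p)\log(p/\alpha)$, where $C$ is universal, then $\max_j|\hat\delta_j-\delta_j|\le2\eps$ with probability at least $1-\alpha$.
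\end{proposition}

\subsection{Moderators That Can Only Be Encouraged}

Many moderators cannot be set directly. Suppose instead that two manipulations are available for each, which replace $\pi_j$ by unknown functions $\pi_j^{(0)}$ and $\pi_j^{(1)}$ with values in $[0,1]$. Let the coin choose between them, and use the coin in place of $S_{ij}$ in Step 3. Proposition \ref{p:upper} then holds for the effects of the encouragements, with $\chi^2$ replaced by $1/\eta$ (Appendix B). Using $S_{ij}$ in place of $W_i$ estimates each first stage from the same data. If $\pi_j^{(1)}\ge\pi_j^{(0)}$ and the first stage is nonzero, the ratio of the two estimands is the ATME for compliers, as in Imbens and Angrist (1994) and Bansak (2021).

\subsection{Comparing the Framework to Conventional Approaches}

Observational adjustment cannot succeed under Assumptions \ref{a:acyclic} and \ref{a:support} alone, because all the models behind Proposition \ref{p:lower} produce the same observational data. Randomizing one moderator per unit needs order $p/\eps^2$ units, by the same proposition with $k=q=1$.

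The full factorial design is the case $\theta=1$. To see how it can mislead, let $\pi_j\equiv1/4$. Let $y=ts_1$ if at most $3/8$ of the other moderators equal one, and $y=t(1-s_1)$ otherwise. As $p$ grows, $\delta_1$ tends to $1$ while the factorial contrast tends to $-1$. A different estimator cannot repair this at reasonable cost. Appendix A shows that for $\eta\le1/4$ any estimator based on this design needs a sample exponential in $p$.

\section{Applications}

\subsection{Choosing the Best Accompanying Intervention}

A policymaker may be able to change one moderator alongside the treatment, and wants the change that makes the treatment most effective. This is a causal bandit problem with $2p$ arms, an unknown graph and hidden confounders.

\begin{proposition}\label{p:bandit}
Let $\eta\le1/4$ and $\eps\le1/1600$. Consider procedures that, in every model obeying Assumptions \ref{a:acyclic} and \ref{a:support}, return with probability at least $3/4$ a pair $(j,a)$ whose value $\psi_j(a)$ is within $\eps$ of the maximum. Their smallest size is $M/\eps^2$, up to universal constants.
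\end{proposition}

Thus intervening on several variables during the experiment reduces the cost of finding the best \emph{single} intervention from $p$ to $\sqrt p$. The same proof, with arm values $\pm\delta_j$, gives the cost of finding the strongest moderator together with its sign.

\subsection{Mapping All Total Effects in a System}

The proof of Proposition \ref{p:upper} uses only that $\tau$ is a function of $(S,U)$ bounded by one. Replacing $W_i$ by $S_{ik}$ therefore estimates the total effect of each $S_j$ on $S_k$. Taking medians over batches, as in the proof of Proposition \ref{p:adapt}, gives all $p(p-1)$ total effects within $\eps$, with probability $1-\alpha$, from $O(M\eps^{-2}\log(p/\alpha))$ units. Effect matrices of this kind are the target of pooled genetic screens.

\section{Discussion and Conclusions}

\subsection{Sensitivity Analysis}

The estimator is an average of independent terms, so its variance is easily estimated. Its bias bound can be reported as a function of $\chi$.

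The results also measure the cost of a failure of selection on observables. Suppose that covariates $X$, a function of $U$, are observed, and that the researcher has working propensity scores $e_j(X)\in[e_0,1-e_0]$. Suppose also that the odds of $\pi_j$ are within a factor $\Gamma$ of the odds of $e_j(X)$, in the manner of Tan (2006). Draw each selected moderator from $e_j(X)$ and weight accordingly. Proposition \ref{p:upper} then holds with $\chi^2=(\Gamma-1)^2/(4\Gamma)$ and a variance factor depending on $e_0$ and $q$ (Appendix B). The case $e_j\equiv1/2$ is Assumption \ref{a:support} with $\eta=1/(1+\Gamma)$ and the same $\chi$, so Proposition \ref{p:lower} applies as well.

For $\eps$ in the range of that proposition, and up to powers of $\log(1/\eps)$, the worst-case sample size for the ATMEs is therefore
\[
\eps^{-2}\min\Big\{p,\ 1+\frac{\Gamma-1}{\sqrt\Gamma}\sqrt p\Big\}.
\]
Fisher's efficiency survives only while $\Gamma-1$ is of order $p^{-1/2}$. Any fixed amount of hidden bias brings the cost to $\sqrt p$.

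\subsection{Scope Conditions}

The design requires that many moderators can be set or encouraged on the same unit, and that manipulating one does not alter the mechanisms of the others. The constants have not been optimized, and the stated guarantee improves on the one-at-a-time design only for large $p$.

Assumption \ref{a:support} cannot be dropped, since $M=p$ when $\eta\le1/p$. Nor can it be verified: the null model in the proof of Proposition \ref{p:lower} generates the same data for every $\eta$. It can, however, fail for some units. If it fails on a set of values of $U$ with probability $\omega$, the bias bound grows by at most a constant times $2^q\omega\log(2d)$ (Appendix B).

\subsection{Conclusions}

Heterogeneity can be abundant, but only boundedly many variables can be strong causal moderators. Finding them does not require observed confounders, a known graph or a model of the interactions. Under latent common support it requires an experiment whose size grows as the square root of the number of candidates, and in the worst case no smaller experiment will do.

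\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small
\item Acharya, J., Bhattacharyya, A., Daskalakis, C. and Kandasamy, S. (2018). Learning and testing causal models with interventions. arXiv:1805.09697.
\item Bansak, K. (2021). Estimating causal moderation effects with randomized treatments and non-randomized moderators. \emph{Journal of the Royal Statistical Society A}, 184, 65--86.
\item Cortez, M., Eichhorn, M. and Yu, C. L. (2022). Staggered rollout designs enable causal inference under interference without network knowledge. \emph{NeurIPS}.
\item de la Cuesta, B., Egami, N. and Imai, K. (2022). Improving the external validity of conjoint analysis: the essential role of profile distribution. \emph{Political Analysis}, 30, 19--45.
\item Eberhardt, F., Glymour, C. and Scheines, R. (2005). On the number of experiments sufficient and in the worst case necessary to identify all causal relations among $N$ variables. \emph{UAI}.
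\item Egami, N. and Imai, K. (2019). Causal interaction in factorial experiments: application to conjoint analysis. \emph{Journal of the American Statistical Association}, 114, 529--540.
\item Even-Dar, E., Mannor, S. and Mansour, Y. (2006). Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{Journal of Machine Learning Research}, 7, 1079--1105.
\item Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.
\item Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \emph{Mathematical Methods of Statistics}, 6, 135--170.
\item Hoel, P. G. and Levine, A. (1964). Optimal spacing and weighting in polynomial prediction. \emph{Annals of Mathematical Statistics}, 35, 1553--1560.
\item Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica}, 62, 467--475.
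\item Kram\'ar, J., Lieberum, T., Shah, R. and Nanda, N. (2024). AtP*: an efficient and scalable method for localizing LLM behaviour to components. arXiv:2403.00745.
\item Lattimore, F., Lattimore, T. and Reid, M. D. (2016). Causal bandits: learning good interventions via causal inference. \emph{NeurIPS}.
\item Lu, Y., Meisami, A. and Tewari, A. (2021). Causal bandits with unknown graph structure. arXiv:2106.02988.
\item Moitra, A. and Saks, M. (2013). A polynomial time algorithm for lossy population recovery. arXiv:1302.1515.
\item Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. arXiv:1702.05574.
\item Shyamal, D., Zhang, J. and Uhler, C. (2025). Probabilistic factorial experimental design for combinatorial interventions. arXiv:2506.03363.
\item Tan, Z. (2006). A distributional approach for causal inference using propensity scores. \emph{Journal of the American Statistical Association}, 101, 1619--1637.
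\item Tosh, C., Greengard, P., Goodrich, B., Gelman, A., Vehtari, A. and Hsu, D. (2025). The piranha problem: large effects swimming in a small pond. \emph{Notices of the American Mathematical Society}. arXiv:2105.13445.
\item VanderWeele, T. J. (2009). On the distinction between interaction and effect modification. \emph{Epidemiology}, 20, 863--871.
\end{list}

\section*{Appendix A: Proofs}

Label the moderators in their causal order; none of the procedures uses this order. Write $P_j(s_j)$ for $\pi_j(U,s_1,\dots,s_{j-1})$ if $s_j=1$, and for its complement if $s_j=0$. By Assumption \ref{a:acyclic},
\begin{equation}\label{eq:g}
\psi_A(a)=E\sum_{s:\,s_A=a}\tau(s,U)\prod_{j\notin A}P_j(s_j).
\end{equation}

\subsection*{Proof of Proposition \ref{p:few}}

Let no moderator be set. Put $w_j=(2S_j-1)/P_j(S_j)$, $w_A=\prod_{j\in A}w_j$ and $\kappa=1/\{\eta(1-\eta)\}$. Equation \eqref{eq:g} gives $\delta_A=E[\tau(S,U)w_A]$. Given $(U,S_1,\dots,S_{j-1})$, the variable $w_j$ has mean zero and second moment $1/\{\pi_j(1-\pi_j)\}\le\kappa$.

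For any real coefficients $c_A$,
\[
E\Big(\sum_{A\subseteq\{1,\dots,k\}}c_Aw_A\Big)^2\le\sum_{A\subseteq\{1,\dots,k\}}\kappa^{|A|}c_A^2 .
\]
This holds for $k=0$. For the induction step, write the sum as $L+w_kL'$, where $L$ and $L'$ are sums of the same form over subsets of $\{1,\dots,k-1\}$. Then $E(L+w_kL')^2\le EL^2+\kappa EL'^2$.

Now take $c_A=\kappa^{-|A|}\delta_A$ and let $D=\sum_A\kappa^{-|A|}\delta_A^2$. By Cauchy--Schwarz, $D=E[\tau\sum_Ac_Aw_A]\le(E\tau^2)^{1/2}D^{1/2}$. $\square$

\subsection*{Proof of Proposition \ref{p:upper}}

\emph{Expectation.} Fix $A$ and $a$. For complex $z$, define the polynomial
\[
\mu(z)=E\sum_{s:\,s_A=a}\tau(s,U)\prod_{j\notin A}\big\{(1-z)P_j(s_j)+z/2\big\},
\]
so that $\mu(0)=\psi_A(a)$. At dose $\theta$, the event $\{A\subseteq B_i,\ S_{iA}=a\}$ has probability $(\theta/2)^q$. Given this event, $U$ and the preceding moderators, each $S_j$ with $j\notin A$ has law $(1-\theta)P_j+\theta/2$. Since $T_i$ is an independent fair coin, $W_i$ has conditional mean $\tau(S_i,U_i)$. Hence $E\hat\psi_A(a)=\sum_r\lambda_r\mu(\theta_r)$.

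\emph{Growth.} Write $(1-z)P_j+z/2=P_j(1+zR_j)$ with $R_j=1/(2P_j)-1$. Summing over $s_j\in\{0,1\}$,
\[
\sum P_jR_j=0,\qquad \sum P_jR_j^2=\frac1{4\pi_j(1-\pi_j)}-1\le\chi^2 .
\]
By Cauchy--Schwarz, for every $U$ and every history,
\begin{equation}\label{eq:step}
\sum P_j|1+zR_j|\le\Big(\sum P_j|1+zR_j|^2\Big)^{1/2}\le(1+\chi^2|z|^2)^{1/2}.
\end{equation}
Bound $|\tau|$ by one and sum out the free coordinates of $s$ in reverse causal order. This gives
\begin{equation}\label{eq:growth}
|\mu(z)|\le\exp(p\chi^2|z|^2/2)\qquad\text{for all }z\in\mathbb C .
\end{equation}

\emph{Bias.} Let $Q$ be the Chebyshev polynomial of degree $d$ evaluated at $1-2z/h$, so that $Q(h\sin^2\phi)=\cos(2d\phi)$. Its zeros are $\theta_1,\dots,\theta_d$, and $Q(0)=1$. Differentiating in $\phi$ gives $Q'(\theta_r)=(-1)^rd/(h\sin\phi_r\cos\phi_r)$, so $\lambda_r=-1/\{\theta_rQ'(\theta_r)\}$. By the residue theorem,
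\[
\mu(0)-\sum_r\lambda_r\mu(\theta_r)=\frac1{2\pi\mathrm i}\oint_{|z|=2h}\frac{\mu(z)}{zQ(z)}\,dz .
\]
On the contour, $|Q(z)|=2^{d-1}(2/h)^d\prod_r|z-\theta_r|\ge4^d/2$. By \eqref{eq:growth}, the bias of $\hat\psi_A(a)$ is at most $2\cdot4^{-d}\exp(2p\chi^2h^2)$. Summing over the $2^q$ values of $a$ gives the bound for $\hat\delta_A$. The last claim of the proposition follows from $e^{1/2}<2$.

\emph{Variance.} The summands of $\hat\delta_A$, and those of $\hat\psi_A(a)$, are independent across units and have second moment at most
\[
\sum_r\frac{\lambda_r^2}{\rho_r}\Big(\frac2{\theta_r}\Big)^{2q}\theta_r^q=4^q\Lambda^2 .
\]
Since $\sin\phi_r\ge(2r-1)/(2d)$,
\[
\Lambda\le\frac{h^{-q/2}}d\sum_r\Big(\frac{2d}{2r-1}\Big)^{q+1}\le\frac{\pi^2}4\Big(\frac{2d}{\sqrt h}\Big)^q .
\]
Finally, $\pi^4/16<7$. $\square$

\subsection*{Proof of Proposition \ref{p:lower}}

Put $\ell=\log(1/\eps)$, $\sigma=\sqrt p/\chi$ and $x_0=3^{3/2}q^2\sigma/\ell^{3/2}$. For $x\ge0$, define
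\[
G(x)=\bigg(\frac{\sin\sqrt{x/x_0}}{\sqrt{x/x_0}}\bigg)^{q}\exp\Big(-\frac{x^2}{2\sigma^2}\Big).
\]
Then $G(0)=1$ and $G(x)^2\le\min\{1,(x_0/x)^q\}$. This function will describe how a moderation effect fades when $x$ other moderators are changed. The following lemma shows that a bounded outcome can fade in exactly this way.

\begin{lemma}\label{l:g}
For each $m\le p$ there is a real function $g$ on $\{0,1\}^m$, with $|g|\le2^{1/4}\eps^{-1/2}$, such that the following holds. If $D_1,\dots,D_m$ are independent bits, any $k$ of which have mean $1-\eta$ while the rest have mean $\eta$, then $E\,g(D)=G(k)$.
\end{lemma}

\noindent\emph{Proof.} Write $(\sin\sqrt u/\sqrt u)^q=\sum_{n\ge0}c_nu^n$. The Taylor coefficients of $\sin x/x$ are bounded in absolute value by those of $e^x$. Hence $|c_n|\le q^{2n}/(2n)!\le q^{2n}/(n!)^2$.

Let $Z$ be standard normal and let $\mathrm{He}_n$ be the probabilists' Hermite polynomials. They satisfy $E[\mathrm{He}_n(Z)^2]=n!$ and $E[\mathrm{He}_n(Z)e^{\mathrm ixZ}]=(\mathrm ix)^ne^{-x^2/2}$. With $\xi=\sigma/x_0$, set
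\[
\Psi(Z)=\sum_{n\ge0}c_n(-\mathrm i\xi)^n\,\mathrm{He}_n(Z).
\]
The series converges in $L^2$. Indeed, using $\sum t_n^{3/2}\le(\sum t_n)^{3/2}$ for $t_n\ge0$,
\[
\|\Psi\|_2\le\sum_n\frac{(q^2\xi)^n}{(n!)^{3/2}}\le\exp\Big\{\tfrac32(q^2\xi)^{2/3}\Big\}=e^{\ell/2}=\eps^{-1/2}.
\]
Taking expectations term by term gives $E[\Psi(Z)e^{\mathrm ikZ/\sigma}]=G(k)$.

Now let $f_j=(D_j-\eta)/(1-2\eta)$. Its mean is $1$ if $D_j$ has mean $1-\eta$, and $0$ if $D_j$ has mean $\eta$. Define
\[
g(D)=\operatorname{Re}\,E_Z\Big[\Psi(Z)\prod_{j=1}^m\big\{1+(e^{\mathrm iZ/\sigma}-1)f_j\big\}\Big].
\]
For both values of $D_j$, we have $f_j(f_j-1)=1/(4\chi^2)$. So for real $\varphi$,
\[
|1+(e^{\mathrm i\varphi}-1)f_j|^2=1+2f_j(f_j-1)(1-\cos\varphi)\le\exp\{\varphi^2/(4\chi^2)\}.
\]
The product therefore has modulus at most $e^{Z^2/8}$, and
\[
|g|\le\|\Psi\|_2\,(Ee^{Z^2/4})^{1/2}\le2^{1/4}\eps^{-1/2}.
\]
By independence, the mean of the product over $D$ is $e^{\mathrm ikZ/\sigma}$. Hence $E\,g(D)=G(k)$. $\square$

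\medskip
\emph{The models.} Let $U=(H_1,\dots,H_p,V_0)$ consist of independent fair bits $H_j$ and an independent uniform $V_0$. Let $\pi_j=\eta+(1-2\eta)H_j$. For a vector $s$ of moderator values, put $D_j=\one\{s_j\ne H_j\}$ and define $f_j$ as above. The outcome is
\[
y(t,s,U)=\one\{V_0\le1/2+t\,\beta(s,H)\}.
\]
In the null model, $\beta=0$. For each set $J$ of $q$ moderators, model $J$ has
\[
\beta(s,H)=\gamma\,g\big((D_j)_{j\notin J}\big)\prod_{j\in J}(2s_j-1)f_j,\qquad\gamma=8\eps,
\]
where $g$ comes from Lemma \ref{l:g} with $m=p-q$. Since $|f_j|\le1/(1-2\eta)$, the condition on $\eps$ gives $|\beta|\le8\cdot2^{1/4}/20<1/2$. All these models obey Assumptions \ref{a:acyclic} and \ref{a:support}.

\emph{What a procedure sees.} The natural values $S^\circ_j=\one\{V_j\le\pi_j\}$ are unaffected by any intervention. We may therefore strengthen the procedure by showing it the whole vector $S^\circ$ before it chooses $T$ and $S$. The indicators $\one\{S_j^\circ\ne H_j\}$ are independent with mean $\eta$. Because the $H_j$ are fair, these indicators are also independent of $S^\circ$.

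Let $F=\{j:S_j\ne S^\circ_j\}$. Given the earlier data and $(S^\circ,T,S)$, the $D_j$ are thus independent, with mean $1-\eta$ for $j\in F$ and mean $\eta$ otherwise. By Lemma \ref{l:g}, the conditional probability that $Y=1$ in model $J$ is
\begin{equation}\label{eq:Y}
\frac12+\gamma\,T\,\one\{J\subseteq F\}\,G(|F|-q)\prod_{j\in J}(2S_j-1),
\end{equation}
where the second term is zero if $J\not\subseteq F$. When nothing is set, $F$ is empty, so all the models have the same observational law. When a set $A$ of $q$ moderators is set to fixed values, $F$ is a uniformly random subset of $A$. Hence in model $J$,
\begin{equation}\label{eq:values}
\psi_J(a)=2^{-q}\gamma(-1)^{q-|a|},\qquad\delta_J=\gamma,\qquad\psi_A(a)=0\ \text{ for }A\neq J,\ |A|=q .
\end{equation}

\emph{Information.} Let $\mathbb P_0$ and $\mathbb P_J$ be the laws of the complete record of a procedure of size $N$. They differ only in the conditional laws of the outcomes. For $|x|\le1/4$, the Kullback--Leibler divergence of Bernoulli$(1/2)$ from Bernoulli$(1/2+x)$ is $-\frac12\log(1-4x^2)\le4x^2$. By \eqref{eq:Y} and the chain rule,
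\begin{equation}\label{eq:kl}
\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_J)\le256\,\eps^2\sum_{i=1}^NE_0\big[\one\{J\subseteq F_i\}\,G(|F_i|-q)^2\big].
\end{equation}
Averaging over $J$ shows that some $J$ satisfies
\begin{equation}\label{eq:delta}
\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_J)\le256\,\eps^2N\Delta,\qquad
\Delta=\max_{0\le x\le p-q}\binom{x+q}{q}G(x)^2\Big/\binom pq ,
\end{equation}
where $x$ ranges over integers. Clearly $\Delta\le1$. Moreover, $\binom{x+q}q\le(x+1)^q$, $(x+1)\min\{1,x_0/x\}\le1+x_0$ and $\binom pq\ge(p/q)^q$. Therefore
\begin{equation}\label{eq:deltabound}
\Delta^{-1/q}\ge\frac{p}{q(1+x_0)}\ge\frac{\min\{p,\ p/x_0\}}{2q}\ge\frac{\min\{p,\ \chi\sqrt p\,\ell^{3/2}\}}{12q^3}.
\end{equation}

\emph{Conclusion.} Suppose that $\hat\delta_J$ has mean squared error at most $\eps^2$ in both models. Then the test that rejects when $\hat\delta_J\ge4\eps$ errs with probability at most $1/16$ in each. The total variation distance is thus at least $7/8$, and Pinsker's inequality gives $\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_J)>1$. By \eqref{eq:delta}, $N\ge1/(256\,\eps^2\Delta)$, which is the first claim.

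If at most $k$ moderators are set per unit, then $|F_i|\le k$, and $\Delta$ can be replaced by $\binom kq/\binom pq$. This is the second claim. $\square$

\medskip
For the full factorial design with $q=1$, $|F_i\setminus J|$ is Binomial$(p-1,1/2)$. If $\eta\le1/4$, then $G(x)^2\le\exp\{-x^2/(4p)\}$. By Hoeffding's inequality, each expectation in \eqref{eq:kl} is then at most $Ce^{-cp}$ for universal $c,C>0$. This gives the exponential lower bound stated in Section 4.3.

\subsection*{Proof of Theorem \ref{thm:main}}

The lower bound follows from Proposition \ref{p:lower}, because $\eta\le1/4$ implies $(1-2\eta)^{2q}\ge4^{-q}$ and $\chi\ge1/(4\sqrt\eta)$.

For the upper bound, let $\eps\le1/2$. Put $d=\lceil\log_2(2^{q+2}/\eps)\rceil$ and $M_d=\min\{p,\sqrt{p/\eta}\,d^{3/2}\}$. Then $M_d$ is at most $M$ times a constant depending on $q$.

If $\eta p\le d^3$, then $M_d=p$. For each unit, choose one set of $q$ moderators uniformly at random and set it by fair coins. Inverse probability weighting of $W_i$ is unbiased, with variance at most $4^q\binom pq/N\le(4M_d)^q/N$. Call this the one-at-a-time design.

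If $\eta p>d^3$, take $h=\sqrt{\eta d/p}<1$. Then $4p\chi^2h^2\le d$ and $d^2/h=M_d$. By Proposition \ref{p:upper}, the bias is at most $\eps/2$ and the variance is at most $7(16M_d)^q/N$.

In both cases, $N\ge10(16M_d)^q/\eps^2$ gives mean squared error at most $\eps^2$, for each $\delta_A$ and for each $\psi_A(a)$. $\square$

\subsection*{Proof of Proposition \ref{p:adapt}}

The estimator uses the intersection-of-intervals rule of Goldenshluger and Nemirovski (1997). Take $q=1$, with $d$ and $M_d$ as in the last proof, and let $K=\lceil\log_2p\rceil$. Divide the sample into $K+2$ blocks. Block $0$ uses the one-at-a-time design. For $1\le k\le K+1$, block $k$ uses dose extrapolation with $h_k=2^{k-1-K}$. The per-unit variances are at most $v_0=4p$ and $v_k=112d^2/h_k$.

Each block consists of $L=\lceil8\log\{p(K+2)/\alpha\}\rceil$ batches of $m=\lfloor N/\{L(K+2)\}\rfloor$ units. Let $I_{jk}$ be the closed interval centered at the median of the batch estimates of $\delta_j$ in block $k$, with radius $\eps/2+2\sqrt{v_k/m}$. Let $\hat\delta_j$ be the midpoint of $I_{j0}\cap\dots\cap I_{jk}$ for the largest $k$ at which this intersection is nonempty. None of this depends on $\eta$.

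By Chebyshev's inequality, a batch estimate is farther than $2\sqrt{v_k/m}$ from its mean with probability at most $1/4$. By Hoeffding's inequality, the median is that far with probability at most $e^{-L/8}$. So with probability at least $1-\alpha$, for all $j$, the interval $I_{jk}$ contains $\delta_j$ for $k=0$ and for every $k$ with $h_k\le h^*=\sqrt{\eta d/p}$.

If $\eta p\le d^3$, put $k^*=0$. Otherwise $1/p<h^*<1$, and there is a $k^*$ with $h^*/2<h_{k^*}\le h^*$. In both cases $v_{k^*}\le224M_d$. On the event above, the intervals up to index $k^*$ all contain $\delta_j$, so both $\delta_j$ and $\hat\delta_j$ lie in $I_{jk^*}$. Its length is $\eps+4\sqrt{v_{k^*}/m}$. This is at most $2\eps$ once $m\ge3584M_d/\eps^2$, which the condition on $N$ ensures. $\square$

\subsection*{Proof of Proposition \ref{p:bandit}}

\emph{Upper bound.} We use the median elimination scheme of Even-Dar et al.\ (2006). Note first that if only $m$ designated moderators are eligible for selection, then \eqref{eq:growth} holds with $m$ in place of $p$, because the factors of the other moderators sum to one. The upper bound in Theorem \ref{thm:main} then holds for the designated moderators with $m$ in place of $p$.

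Start with all $2p$ pairs $(j,a)$. In round $r\ge1$, use fresh units to estimate the values of the surviving pairs with root mean squared error $\eps/(20r^3)$. Keep the half with the highest estimates, rounded up. Stop when one pair remains.

Call an estimate in round $r$ bad if its error exceeds $\eps/(4r^2)$. This has probability at most $1/(25r^2)$. By Markov's inequality, with probability at least $1-3/(25r^2)$ the estimate of the best surviving pair is not bad and fewer than half of all the estimates are bad. In that case, either the best pair is kept, or some kept pair has an estimate that is at least as high and is not bad. The best surviving value thus falls by at most $\eps/(2r^2)$. Over all rounds, the loss is less than $\eps$ and the failure probability is less than $1/4$.

At most $8p2^{-r}$ pairs enter round $r$. That round therefore uses $O(r^{15/2}2^{-r/2}M/\eps^2)$ units, and the sum over $r$ is $O(M/\eps^2)$.

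\emph{Lower bound.} Use the models of Proposition \ref{p:lower} with $q=1$, allowing either sign for $\beta$. Choose $J=\{j\}$ by averaging the right side of \eqref{eq:kl}, so that \eqref{eq:delta} holds for both signs. By \eqref{eq:values}, the only acceptable answer is $(j,1)$ for one sign and $(j,0)$ for the other. One of these answers has probability at most $1/2$ under $\mathbb P_0$, but must have probability at least $3/4$ in the corresponding model. Pinsker's inequality gives a divergence of at least $1/8$. Hence $N\ge1/(2048\,\eps^2\Delta)$, and \eqref{eq:deltabound} completes the proof. $\square$

\section*{Appendix B: Additional Details on the Extensions}

The first two extensions replace the law $(1/2,1/2)$ of a selected moderator by a Bernoulli law $\bar P_j$ whose mean $\bar\pi_j$ may depend on $U$ and the history. With $R_j=\bar P_j/P_j-1$,
\[
\sum P_jR_j=0,\qquad\sum P_jR_j^2=\frac{(\bar\pi_j-\pi_j)^2}{\pi_j(1-\pi_j)} .
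\]
So \eqref{eq:step}, \eqref{eq:growth} and the bias bound hold with $\chi^2$ replaced by any upper bound on this ratio.

\emph{Encouragement.} Here $\bar\pi_j=(\pi_j^{(0)}+\pi_j^{(1)})/2$, and the ratio is at most $1/\eta$. In the definition of $\mu$, each coordinate in $A$ is summed against its encouraged law, which contributes a factor of one to \eqref{eq:growth}. The variance calculation is unchanged. When $\pi_j^{(1)}\ge\pi_j^{(0)}$, the encouragement changes $S_j$ exactly for the compliers, those with $\pi_j^{(0)}<V_j\le\pi_j^{(1)}$, and it changes nothing for other units. Its effect on $\tau$ is thus the complier ATME times the first stage.

\emph{Working propensity scores.} Here $\bar\pi_j=e_j(X)$. If the odds ratio between $\pi_j$ and $e_j$ is $t\in[1/\Gamma,\Gamma]$, the ratio above equals $e_j(1-e_j)(t-1)^2/t\le(\Gamma-1)^2/(4\Gamma)$. In Step 3, the factor $2^q$ is replaced by $\prod_{j\in A}1/\bar P_j(a_j)$. This multiplies the variance bound by at most $\{4e_0(1-e_0)\}^{-q}$. Taking $h=\min\{1,\sqrt d/(2\chi\sqrt p)\}$ gives $d^2/h=\max\{d^2,2\chi\sqrt p\,d^{3/2}\}$. Together with the one-at-a-time design, this is the upper bound in Section 6.1.

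\emph{Partial failure of common support.} The bias calculation holds conditionally on $U$. For a value of $U$ at which Assumption \ref{a:support} fails, the conditional version of $\mu$ is still bounded by one on $[0,1]$. Such values therefore add at most $2^q\omega(1+\sum_r|\lambda_r|)$ to the bias. Since $|\lambda_r|\le4/\{\pi(2r-1)\}$, this is $O(2^q\omega\log(2d))$.

\end{document}
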